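# Multipoint distributions of periodic TASEP by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Baik and Liu on the space-time multipoint distributions of periodic TASEP in the relaxation time scale. The proof uses no formula for the transition probability and no summation identity for Bethe eigenfunctions. Both are replaced by a lemma on polynomial division. The kernel of the Fredholm determinant is then the matrix of a Lagrange interpolation, and its limit follows by dominated convergence.

## 1. Introduction

### 1.1 The model

Let $0<N<L$ be integers, and put $\rho=N/L$ and $\sigma=\sqrt{\rho(1-\rho)}$. A *configuration* is a strictly increasing integer sequence $Y=(y_k)_{k\in\mathbb Z}$ with $y_{k+N}=y_k+L$. In periodic TASEP $X(t)=(X_k(t))_{k\in\mathbb Z}$, each class of labels modulo $N$ has an independent rate-one Poisson clock. When it rings, the particles of that class move one step to the right, provided the target sites are empty.

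The *periodic step initial condition* occupies the sites $-N+1,\dots,0$ modulo $L$. We label it so that $X_j(0)=L-N+1+j$ for $0\le j<N$. The height function is then
$$
\mathfrak h(n,t)=n-2\min\{k:X_k(t)>n\}. \tag{1}
$$
Indeed, $\mathfrak h(0,t)$ is twice the number of jumps from $0$ to $1$, and $\mathfrak h(n,t)-\mathfrak h(n-1,t)$ is $-1$ or $+1$ according as site $n$ is occupied or empty.

### 1.2 The theorem

Call real parameters $\theta=(x_\ell,\gamma_\ell,\tau_\ell)_{\ell=1}^m$ *admissible* if $0<\tau_1\le\dots\le\tau_m$, and $x_\ell<x_{\ell+1}$ whenever $\tau_\ell=\tau_{\ell+1}$. Set $x_0=\gamma_0=\tau_0=0$, and write $\Delta x_\ell=x_\ell-x_{\ell-1}$, and similarly for other sequences.

Fix $1>r_1>\dots>r_m>0$. Throughout, $z_\ell$ runs over the circle $|z_\ell|=r_\ell$, and $z_0=z_{m+1}=0$. With $\mathrm{Li}_s(z)=\sum_{n\ge1}z^n/n^s$, define
$$
A_1(z)=-\frac{\mathrm{Li}_{3/2}(z)}{\sqrt{2\pi}},\qquad 
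A_2(z)=-\frac{\mathrm{Li}_{5/2}(z)}{\sqrt{2\pi}},\qquad 
B(z,z')=\frac1{4\pi}\sum_{n,n'\ge1}\frac{z^n(z')^{n'}}{(n+n')\sqrt{nn'}},
$$
$$
\mathsf C(\mathbf z)=\prod_{\ell=1}^m\frac{z_\ell}{z_\ell-z_{\ell+1}}\,
e^{\Delta x_\ell A_1(z_\ell)+\Delta\tau_\ell A_2(z_\ell)+2B(z_\ell,z_\ell)-2B(z_\ell,z_{\ell-1})}.
$$
For $\operatorname{Re}\zeta<0$, integrating along a horizontal ray, let
$$
\mathsf h(\zeta,z)=\mathsf h(-\zeta,z)=-\frac1{\sqrt{2\pi}}\int_{-\infty}^{\zeta}\mathrm{Li}_{1/2}\big(ze^{(\zeta^2-\eta^2)/2}\big)\,d\eta .
$$
For $\pm\operatorname{Re}\zeta>0$, let
$$
\mathsf f_\ell(\zeta)=\exp\Big(\mp\big(-\tfrac13\Delta\tau_\ell\,\zeta^3+\tfrac12\Delta\gamma_\ell\,\zeta^2+\Delta x_\ell\,\zeta\big)\Big).
$$

Let $\Sigma_\ell^\pm=\{\zeta:e^{-\zeta^2/2}=z_\ell,\ \pm\operatorname{Re}\zeta>0\}$, which is empty for $\ell=0,m+1$. We say that its points have *level* $\ell$. Let $\Sigma$ be the union of all these sets.

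We define a kernel $\mathsf K$ on $\Sigma$. Suppose that, for some $0\le\ell\le m$,
$$
\zeta\in\Sigma_\ell^-\cup\Sigma_{\ell+1}^+,\qquad \zeta'\in\Sigma_\ell^+\cup\Sigma_{\ell+1}^- .
$$
Let $i,j$ be the levels of $\zeta,\zeta'$, and let $*$ exchange $\ell$ and $\ell+1$. Then
$$
\mathsf K(\zeta,\zeta')=\frac{\mathsf f_i(\zeta)\,e^{2\mathsf h(\zeta,z_i)-\mathsf h(\zeta,z_{i^*})-\mathsf h(\zeta',z_{j^*})}}{\zeta(\zeta-\zeta')}\Big(1-\frac{z_{j^*}}{z_j}\Big). \tag{2}
$$
All other entries are zero. We will see that a diagonal conjugate of $\mathsf K$ is trace class, so its Fredholm series converges. Put
$$
\mathbb F(\theta)=\oint\!\cdots\!\oint\mathsf C(\mathbf z)\det(I-\mathsf K)\prod_{\ell=1}^m\frac{dz_\ell}{2\pi\mathrm i z_\ell}.
$$

This is the function $\mathbb F$ of [BL19, §2.2]. The blocks of (2) with odd $\ell$ form the operator $\mathsf K_1$ of that paper, and those with even $\ell$ form $\mathsf K_2$. If $\Sigma$ is split into $\Sigma_1^-\cup\Sigma_2^+\cup\Sigma_3^-\cup\cdots$ and its complement, then $\mathsf K=\left(\begin{smallmatrix}0&\mathsf K_1\\ \mathsf K_2&0\end{smallmatrix}\right)$. Hence $\det(I-\mathsf K)=\det(I-\mathsf K_1\mathsf K_2)$.

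**Theorem** (Baik–Liu [BL19, Theorem 2.1]). *Let $L\to\infty$ with $\rho=N_L/L$ in a compact subset of $(0,1)$, and take the periodic step initial condition. For admissible $\theta$ put*
$$
t_\ell=\tau_\ell L^{3/2}/\sigma,\qquad n_\ell=\lfloor\gamma_\ell L+(1-2\rho)t_\ell\rfloor .
$$
*Then*
$$
p_L(\theta):=\mathbb P\left(\frac{\mathfrak h(n_\ell,t_\ell)-(1-2\rho)\gamma_\ell L-(1-2\rho+2\rho^2)t_\ell}{-2\sigma\sqrt L}\le x_\ell,\ \ 1\le\ell\le m\right)\longrightarrow\mathbb F(\theta),
$$
*uniformly on compact sets of admissible parameters.*

### 1.3 Earlier proofs

The case $m=1$ is due to Prolhac [P16] and to Baik and Liu [BL18]. The proof for general $m$ in [BL19] has four stages.

1. It takes from [BL18] the transition probability and a formula for the sum of a Bethe eigenfunction over configurations.
2. It sums a product of two eigenfunctions over configurations. This Cauchy-type identity is its main technical result (Proposition 3.4, proved in §5).
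3. It expands the resulting determinant over subsets of Bethe roots, exchanges particles and holes, and resums the series as a Fredholm determinant (§4).
4. It takes the limit, using several asymptotic lemmas of [BL18] and [Liu] (§6).

Later work gives alternatives to stages 2 and 3. Liao [Lia], who treats discrete time, observes that the identity of stage 2 can be derived from the Cauchy identity for Grothendieck polynomials of Motegi and Sakai [MS]. Prolhac [P20] obtains it from Slavnov's determinant, within a physics derivation by expansion over Bethe eigenstates. Baik and Liu [BL21, Proposition 4.1] replace stage 3 by a general identity between Toeplitz-like and Fredholm determinants.

Baik, Liao and Liu [BLL] extend the theorem to arbitrary upper semicontinuous initial data and remove the restriction at equal times. They take the finite-time formula of [BL19, BL21] as an input. Aggarwal, Corwin and Schmid [ACS] construct the limiting field from the directed landscape, and refer to these works for its explicit distributions.

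### 1.4 What is new

The theorem is that of Baik and Liu. Our contribution is the proof, which to my knowledge is new in three respects.

* **Stages 1 and 2 disappear.** Lemma 2 shows, by comparing degrees, that multiplication by the indicator of $\{y_k\ge a\}$ is a contour integral of Lagrange interpolations. This gives the finite-time multipoint formula for every initial condition. We never sum over configurations, and we need no dual eigenfunctions or completeness statement.
* **Stage 3 becomes a change of coordinates** in one linear map (Proposition 4). The Baik–Liu kernel, with its block structure, is Lagrange's formula for two mixed sets of roots. Nothing is expanded in a series.
* **Stage 4 imports no estimates.** The global bound on the kernel follows from two explicit identities in $|w|$ and $|w+1|$ (Lemma 5).

Several ingredients are classical. The eigenfunctions in Lemma 1 come from the Bethe ansatz [GS, Sch]. Contour integrals for sums over Bethe roots, as in §4.2, are used in [BL18]. Proposition 4 is in the spirit of the Geronimo–Case–Borodin–Okounkov identity [GC, BO]. For one-time distributions on the line, a proof through the backward equation was given in [NQR].

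Apart from elementary analysis and linear algebra, we use only the following standard inequality for trace class operators [Sim, Theorem 3.4]:
$$
|\det(I-A)-\det(I-A')|\le\|A-A'\|_1\,e^{1+\|A\|_1+\|A'\|_1}. \tag{3}
$$
Recall that the trace norm of a matrix is at most the sum of the absolute values of its entries.

## 2. The finite-time formula

Let
$$
P(w)=\Big(\frac{-w}{\rho}\Big)^N\Big(\frac{w+1}{1-\rho}\Big)^{L-N},\qquad S(z)=\{w:P(w)=z\}.
$$
The critical values of $P$ lie in $\{0,1\}$, so $S(z)$ consists of $L$ simple roots when $0<|z|<1$. For a function $f$ defined on $S(z)$, let $I_zf$ be the polynomial of degree less than $L$ that agrees with $f$ there.

Put $e_{k,a}(w)=w^k(w+1)^{a-k}$ and $\kappa(z)=-\rho^N(1-\rho)^{L-N}z$. Then
$$
e_{k,a+1}-e_{k,a}=w\,e_{k,a}=e_{k+1,a+1},\qquad 
e_{k+N,a+L}=(-1)^{N-1}\kappa(z)\,e_{k,a}\ \text{ on }S(z). \tag{4}
$$
Given integers $k,a$, we encode a configuration by the $N$-tuple of rational functions
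$$
\mathbf e_{k,a}(Y)=\Big(\frac{e_{k+j,\,y_{k+j}}}{e_{k,a}}\Big)_{j=0}^{N-1}=\Big(w^j(w+1)^{y_{k+j}-j-a}\Big)_{j=0}^{N-1}.
$$
Operators, including multiplication by a function, act on tuples entry by entry.

**Lemma 1** (time evolution). *Let $0<|z|<1$, and let $\Phi$ be an alternating $N$-linear form on the functions on $S(z)$. For $t\ge0$ and integers $k,a,k',a'$,*
$$
\mathbb E_Y\,\Phi\big(\mathbf e_{k',a'}(X(t))\big)=\kappa(z)^{k'-k}\,\Phi\Big(e^{tw}\frac{e_{k,a}}{e_{k',a'}}\,\mathbf e_{k,a}(Y)\Big).
$$

*Proof.* By linearity we may take $\Phi(\mathbf f)=\det[f_j(w_i)]$ with $w_0,\dots,w_{N-1}\in S(z)$. Let $\Psi_k(Y)=\det[e_{k+j,y_{k+j}}(w_i)]$ and $E=\sum_iw_i$. Rotating the columns and using (4) gives $\Psi_{k+1}=\kappa(z)\Psi_k$. So it suffices to show that $\mathbb E_Y\Psi_k(X(t))=e^{tE}\Psi_k(Y)$.

By (4), a jump of particle $n\in\{k,\dots,k+N-1\}$ adds $we_{n,y_n}$ to its column. If the jump is blocked, then $we_{n,y_n}=e_{n+1,y_{n+1}}$. This is the next column, or a multiple of the first column if $n=k+N-1$. Blocked jumps may therefore be included in the generator, as they contribute zero.

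The generator applied to $\Psi_k$ is thus the sum of the $N$ determinants in which one column is multiplied by $w$. This sum is $E\Psi_k$. Each ring of a clock therefore multiplies the expectation of $\Psi_k$ by $1+E/N$, and averaging over the Poisson$(Nt)$ number of rings gives $e^{tE}$. The averaging is legitimate because $|\Psi_k|$ grows at most exponentially in the number of rings. ∎

The next lemma is the main point of the proof.

**Lemma 2** (indicators). *Let $|z'|<r<1$. Let $\Phi$ be an $N$-linear form on $\mathbb C[w,(w+1)^{-1}]$ whose value on polynomials depends only on their remainders modulo $P-z'$. Then, for every configuration $Y$,*
$$
\mathbf 1_{y_k\ge a}\,\Phi\big(\mathbf e_{k,a}(Y)\big)=\oint_{|z|=r}\Phi\big(I_z\,\mathbf e_{k,a}(Y)\big)\,\frac{dz}{2\pi\mathrm i(z-z')}.
$$

*Proof.* Any $f\in\mathbb C[w,(w+1)^{-1}]$ becomes a polynomial when multiplied by a power of $P$. Repeated division therefore gives a finite expansion in base $P$, with polynomial digits $d_n$ of degree less than $L$:
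$$
f=\sum_{n\in\mathbb Z}d_nP^n,\qquad\text{whence}\qquad I_zf=\sum_{n\in\mathbb Z}d_nz^n .
$$
Let $\deg$ denote the order of growth at $w=\infty$. The nonzero terms $d_nP^n$ have distinct degrees, so $d_n=0$ whenever $nL>\deg f$. Write $\mathbf e_{k,a}(Y)=\mathbf f=(f_0,\dots,f_{N-1})$, and note that $\deg f_j=y_{k+j}-a$.

If $y_k\ge a$, every $f_j$ is a polynomial. Then $I_zf_j$ is a polynomial in $z$, and its value at $z=z'$ is congruent to $f_j$ modulo $P-z'$. By Cauchy's formula the integral is $\Phi(\mathbf f)$.

If $y_k<a$, then $\deg f_0<0$. Also $\deg f_j<L$ for every $j$, because $y_{k+j}<y_k+L$. So $I_zf_0$ contains only negative powers of $z$, and no $I_zf_j$ contains a positive power. The integrand is $O(z^{-2})$ at infinity and has no pole outside the circle, so the integral vanishes. ∎

For functions holomorphic at $0$, let $\Phi_*(\mathbf f)$ be the determinant of the matrix whose $(i,j)$ entry is the coefficient of $w^i$ in $f_j$, for $0\le i,j<N$. For $\mathbf f=\mathbf e_{k,a}(Y)$ this matrix is unitriangular, so
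$$
\Phi_*\big(\mathbf e_{k,a}(Y)\big)=1. \tag{5}
$$

**Proposition 3.** *Let $0=t_0\le t_1\le\dots\le t_m$, and let $k_0,\dots,k_m,a_0,\dots,a_m$ be integers. Put*
$$
G_\ell(w)=e^{\Delta t_\ell w}\,w^{-\Delta k_\ell}(w+1)^{\Delta k_\ell-\Delta a_\ell},\qquad T_\ell f=I_{z_\ell}(G_\ell f).
$$
*For every initial configuration $Y$,*
$$
\mathbb P_Y\big(X_{k_\ell}(t_\ell)\ge a_\ell,\ 1\le\ell\le m\big)
=\oint\!\cdots\!\oint\Phi_*\big(T_m\cdots T_1\mathbf e_{k_0,a_0}(Y)\big)\prod_{\ell=1}^m\frac{\kappa(z_\ell)^{\Delta k_\ell}\,dz_\ell}{2\pi\mathrm i(z_\ell-z_{\ell+1})}.
$$

*Proof.* Define $\Phi_m=\Phi_*$ and $\Phi_{\ell-1}(\mathbf f)=\kappa(z_\ell)^{\Delta k_\ell}\Phi_\ell(T_\ell\mathbf f)$. Each $\Phi_\ell$ is alternating and satisfies the hypothesis of Lemma 2 with $z'=z_{\ell+1}$. For $\ell=m$ this holds because $w^N$ divides $P$.

Write $\mathbf e_\ell=\mathbf e_{k_\ell,a_\ell}(X(t_\ell))$. Apply Lemma 2 to $\Phi_\ell$, and then the Markov property and Lemma 1 to $\Phi_\ell\circ I_{z_\ell}$. This gives
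$$
\mathbb E\Big[\mathbf 1_{X_{k_\ell}(t_\ell)\ge a_\ell}\,\Phi_\ell(\mathbf e_\ell)\ \Big|\ X(t),\ t\le t_{\ell-1}\Big]=\oint\Phi_{\ell-1}(\mathbf e_{\ell-1})\,\frac{dz_\ell}{2\pi\mathrm i(z_\ell-z_{\ell+1})}.
$$
By (5) we may multiply the product of the $m$ indicators by $\Phi_m(\mathbf e_m)=1$. Now apply the last identity for $\ell=m,\dots,1$. Fubini's theorem applies because, uniformly on the circles, the integrands grow at most exponentially in the number of rings. ∎

For the step initial condition we take $(k_0,a_0)=(0,1)$. The determinant in Proposition 3 is then
$$
\Theta=\Phi_*\Big(T_m\cdots T_1\big(w^j(w+1)^{L-N}\big)_{j=0}^{N-1}\Big).
$$

## 3. The Fredholm determinant

From now on, "left" and "right" refer to the line $\operatorname{Re}w=-\rho$. On this line $|P|\ge1$. By continuity from $z=0$, the set $S_\ell=S(z_\ell)$ therefore splits into a left part $S_\ell^-$ with $L-N$ points and a right part $S_\ell^+$ with $N$ points. These points have *level* $\ell$.

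Let $q_\ell^\pm$ be the monic polynomial with zeros $S_\ell^\pm$. For $\ell=0,m+1$, let $S_\ell^\pm$ be empty, but put $q_\ell^+=w^N$ and $q_\ell^-=(w+1)^{L-N}$. In all cases $q_\ell^-q_\ell^+$ is the same constant multiple of $P-z_\ell$. Define
$$
H_\ell(w)=\begin{cases}q_\ell^+(w)/w^N&\text{on the left},\\ q_\ell^-(w)/(w+1)^{L-N}&\text{on the right},\end{cases}
\qquad
f_\ell(w)=\begin{cases}G_\ell(w)&\text{on the left},\\ 1/G_\ell(w)&\text{on the right},\end{cases}
$$
$$
J(w)=\frac{P(w)}{P'(w)}=\frac{w(w+1)}{L(w+\rho)},\qquad R_{\ell,\ell'}=\prod_{v\in S_\ell^+}\frac{H_{\ell'}(0)}{H_{\ell'}(v)} .
$$
Note that $H_0=H_{m+1}=1$.

For $0\le\ell\le m$ put
$$
U_\ell=S_\ell^-\cup S_{\ell+1}^+,\qquad V_\ell=S_\ell^+\cup S_{\ell+1}^- .
$$
Each of these two families partitions $S=S_1\cup\dots\cup S_m$. For $w\in U_\ell$ and $w'\in V_\ell$, of levels $i$ and $j$, and with $*$ as in (2), let
$$
K(w,w')=\frac{J(w)\,f_i(w)\,H_i(w)^2}{(w'-w)\,H_{i^*}(w)\,H_{j^*}(w')}\Big(1-\frac{z_{j^*}}{z_j}\Big). \tag{6}
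$$
The other entries of the $S\times S$ matrix $K$ are zero.

**Proposition 4.** *For arbitrary nowhere vanishing functions $G_\ell$ on $S_\ell$,*
$$
\Theta=\det(I-K)\prod_{\ell=1}^m\bigg(\frac{R_{\ell,\ell}}{R_{\ell,\ell-1}}\prod_{v\in S_\ell^+}G_\ell(v)\bigg).
$$

*Proof.* In Steps 1–3 we allow $G_\ell$ to vanish on $S_\ell^-$. Consider tuples $(Q_0,\dots,Q_m)$ of polynomials of degree less than $L$, with $Q_0$ divisible by $(w+1)^{L-N}$ and $Q_m$ divisible by $w^N$. They form a space of dimension $mL$. We compute the determinant of the linear map
$$
(Q_0,\dots,Q_m)\longmapsto\big(Q_\ell-T_\ell Q_{\ell-1}\big)_{\ell=1}^m \tag{7}
$$
in two systems of coordinates, neither of which depends on $G$.

*Step 1: coefficients.* Use the coefficients of the polynomials as coordinates, with those of $Q_0/(w+1)^{L-N}$ for $Q_0$. Unitriangular row operations turn the $\ell$th output into $Q_\ell-T_\ell\cdots T_1Q_0$. The lowest $N$ coefficients of the last output then involve only $Q_0$, with determinant $(-1)^N\Theta$. The other output coordinates are the coordinates of $Q_1,\dots,Q_m$ plus functions of $Q_0$. So the determinant is $\pm\Theta$, with a sign independent of $G$.

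*Step 2: values.* Let $\omega_\ell=q_\ell^-q_{\ell+1}^+$. The function $Q_\ell/\omega_\ell$ vanishes at infinity and has at most simple poles, all in $U_\ell$. This gives Lagrange's formula
$$
Q_\ell(w')=\sum_{w\in U_\ell}\frac{\omega_\ell(w')}{\omega_\ell'(w)(w'-w)}\,Q_\ell(w).
$$
So the $mL$ values $Q_\ell(w)$, $w\in U_\ell$, are coordinates on the domain, indexed by $S$. As coordinates on the target, take the values of the $\ell$th output on $S_\ell$. Divide the rows indexed by $w'\in S_\ell^+$ by $-G_\ell(w')$. The rows of (7) become
$$
Q_\ell(w')-f_\ell(w')Q_{\ell-1}(w')\quad(w'\in S_\ell^-),\qquad 
Q_{\ell-1}(w')-f_\ell(w')Q_\ell(w')\quad(w'\in S_\ell^+).
$$
In each row the first term is the coordinate indexed by $w'$, and Lagrange's formula evaluates the second. The matrix is therefore $I-M$, where
$$
M(w',w)=\frac{f_j(w')\,\omega_\ell(w')}{\omega_\ell'(w)(w'-w)}\qquad(w\in U_\ell,\ w'\in V_\ell\text{ of level }j)
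$$
and the other entries of $M$ vanish. Comparing with Step 1,
$$
\Theta=c_0\det(I-M)\prod_{\ell=1}^m\prod_{v\in S_\ell^+}G_\ell(v),
$$
with $c_0$ independent of $G$.

*Step 3: the constant.* Take $G_\ell=1$ on $S_\ell^+$ and $G_\ell=0$ on $S_\ell^-$. The rows of $M$ indexed by left roots vanish, and the rows indexed by $S_\ell^+$ are supported on $S_\ell^-\cup S_{\ell+1}^+$. So $M$ is nilpotent, and $c_0=\Theta$.

For $\deg Q<N$ we now have $T_\ell(q_{\ell-1}^-Q)=q_\ell^-\tilde Q$, where $\deg\tilde Q<N$ and $\tilde Q=QH_{\ell-1}/H_\ell$ on $S_\ell^+$. The map $Q\mapsto\tilde Q$ is diagonal in the values on $S_\ell^+$, so its determinant is $\prod_{v\in S_\ell^+}H_{\ell-1}(v)/H_\ell(v)$. Finally $\Phi_*\big((w^jq_m^-)_j\big)=H_m(0)^N$. Hence
$$
c_0=H_m(0)^N\prod_{\ell=1}^m\prod_{v\in S_\ell^+}\frac{H_{\ell-1}(v)}{H_\ell(v)}=\prod_{\ell=1}^m\frac{R_{\ell,\ell}}{R_{\ell,\ell-1}} .
$$

*Step 4: the kernel.* Up to a common constant factor, which cancels in $M$, the polynomial $\omega_\ell$ equals $(P-z_\ell)H_{\ell+1}/H_\ell$ on the left and $(P-z_{\ell+1})H_\ell/H_{\ell+1}$ on the right. So, in the notation of (6),
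$$
\omega_\ell'(w)=\frac{z_i\,H_{i^*}(w)}{J(w)\,H_i(w)},\qquad \omega_\ell(w')=(z_j-z_{j^*})\frac{H_j(w')}{H_{j^*}(w')}.
$$
Put $d(w)=z_if_i(w)H_i(w)$ for $w\in S_i$. Then $K(w,w')=d(w')^{-1}M(w',w)\,d(w)$, so $\det(I-K)=\det(I-M)$. ∎

Propositions 3 and 4 give, for the step initial condition,
$$
\mathbb P\big(X_{k_\ell}(t_\ell)\ge a_\ell,\ 1\le\ell\le m\big)=\oint\!\cdots\!\oint\det(I-K)\prod_{\ell=1}^m E_\ell\,\frac{R_{\ell,\ell}}{R_{\ell,\ell-1}}\,\frac{dz_\ell}{2\pi\mathrm i(z_\ell-z_{\ell+1})}, \tag{8}
$$
where $E_\ell=\kappa(z_\ell)^{\Delta k_\ell}\prod_{v\in S_\ell^+}G_\ell(v)$.

Both $\Theta$ and $\prod_{v\in S_\ell^+}G_\ell(v)$ are homogeneous of degree $N$ in $G_\ell$. By Proposition 4, $\det(I-K)$ is therefore unchanged when $G_\ell$ is multiplied by a nonzero constant. **From now on, $f_\ell$ and $K$ are formed from $G_\ell/G_\ell(-\rho)$.**

## 4. The limit

We prove that $p_L(\theta_L)\to\mathbb F(\theta)$ whenever $\theta_L\to\theta$ and all these parameters are admissible. By the usual subsequence argument, this implies that $\mathbb F$ is continuous and that the convergence is uniform on compact sets.

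Below, $L$ is large, and the positive constants $c,C$ do not depend on $L$ or on the points $z_\ell$ of the fixed circles. We show that the integrand of (8) is bounded and converges pointwise.

### 4.1 Scaling

By (1), $p_L(\theta_L)$ is the probability (8) with $a_\ell=n_\ell+1$ and integers
$$
k_\ell=\rho a_\ell-\sigma^2t_\ell+\sigma\sqrt L\,x_\ell+O(1),
$$
where $n_\ell,t_\ell,x_\ell$ are taken at $\theta_L$. For a given $\ell$, write $t,a,k$ for $\Delta t_\ell,\Delta a_\ell,\Delta k_\ell$, and define $\tau,\gamma,x$ exactly by
$$
t=\tau L^{3/2}/\sigma,\qquad a=(1-2\rho)t+\gamma L,\qquad k=\rho a-\sigma^2t+\sigma\sqrt L\,x .
$$
Then $(\tau,\gamma,x)$ converges to the increments $(\Delta\tau_\ell,\Delta\gamma_\ell,\Delta x_\ell)$ of $\theta$. By admissibility,
$$
\tau\ge0,\qquad\text{and}\qquad \lim\tau>0\ \text{ or }\ \lim x>0. \tag{9}
$$

We use the coordinates $u=w+\rho$ and $\xi=\sqrt L\,u/\sigma$. Define
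$$
\lambda=\rho\log\frac{-w}\rho+(1-\rho)\log\frac{w+1}{1-\rho},\qquad 
s=\log\frac{w+1}{1-\rho}-\log\frac{-w}{\rho},\qquad 
g=u-\sigma^2s-(1-2\rho)\lambda,
$$
with principal logarithms. On the cuts, only the real parts will be used. Substitution gives
$$
P=e^{L\lambda},\qquad \frac{G_\ell(w)}{G_\ell(-\rho)}=\exp\big(tg+\sigma\sqrt L\,xs-\gamma L\lambda\big). \tag{10}
$$
The three functions vanish at $u=0$. Since $w(w+1)=u^2+(1-2\rho)u-\sigma^2$, their derivatives are
$$
s'=-\frac1{w(w+1)},\qquad\lambda'=\frac u{w(w+1)},\qquad g'=\frac{u^2}{w(w+1)}. \tag{11}
$$
Hence, locally uniformly in $\xi$,
$$
\sigma\sqrt L\,s\to\xi,\qquad L\lambda\to-\xi^2/2,\qquad L^{3/2}g/\sigma\to-\xi^3/3. \tag{12}
$$

### 4.2 Products over roots

Choose $r_0$ and $\varepsilon>0$ with $r_1<r_0<e^{-\varepsilon^2/2}$. Let $\xi=b+\mathrm iy$ with $|b|\le\varepsilon$. Then $-1<\operatorname{Re}w<0$, so by (12)
$$
|P(w)|\ge P(\operatorname{Re}w)\,(1+\sigma^2y^2/L)^{L/2}\ge r_0\,(1+\sigma^2y^2/4)^2 .
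$$
In particular, every point of $S$ has $|\operatorname{Re}\xi|>\varepsilon$. In this strip, $\Lambda_\ell=\log(1-z_\ell/P)$ satisfies
$$
|\Lambda_\ell|\le\frac C{(1+y^2)^2},\qquad \Lambda_\ell\to\log\big(1-z_\ell e^{\xi^2/2}\big)=-\sum_{n\ge1}\frac{z_\ell^n}{n}e^{n\xi^2/2}. \tag{13}
$$

Let $\Gamma_b$ be the line $\operatorname{Re}\xi=b$, oriented upward. If $\varphi$ is holomorphic with bounded derivative on the closed half-plane to the right of $\Gamma_b$, respectively to the left, then
$$
\sum_{v\in S_\ell^+}\big(\varphi(v)-\varphi(0)\big)=\int_{\Gamma_b}\varphi'\Lambda_\ell\,\frac{dw}{2\pi\mathrm i},\qquad 
\sum_{v\in S_\ell^-}\big(\varphi(v)-\varphi(-1)\big)=-\int_{\Gamma_b}\varphi'\Lambda_\ell\,\frac{dw}{2\pi\mathrm i}. \tag{14}
$$
Indeed, $\Lambda_\ell'$ is rational and is $O(w^{-L-1})$ at infinity. Its poles are simple, with residue $1$ at each root, $-N$ at $0$, and $-(L-N)$ at $-1$. Apply the residue theorem to $\varphi\Lambda_\ell'$ and integrate by parts.

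We use (14) three times. Each time, (13) bounds the integral uniformly and justifies dominated convergence in the variable $\xi$. The limits are evaluated termwise, using
$$
\int_{b+\mathrm i\mathbb R}e^{n\xi^2/2+y\xi}\,\frac{d\xi}{2\pi\mathrm i}=\frac{e^{-y^2/(2n)}}{\sqrt{2\pi n}} .
$$

**The factor $H_\ell$.** Take $\varphi(v)=\log(v-w)$ for $w$ on the left, and $\varphi(v)=\log(w-v)$ for $w$ on the right. This gives a logarithm of $H_\ell$:
$$
\log H_\ell(w)=\mp\int_{\Gamma_0}\frac{\Lambda_\ell(w')}{w'-w}\,\frac{dw'}{2\pi\mathrm i}\qquad(\pm\operatorname{Re}\xi>0). \tag{15}
$$
Suppose $\xi\to\zeta$ with $\operatorname{Re}\zeta<0$. Using $(\xi'-\zeta)^{-1}=\int_0^\infty e^{-y(\xi'-\zeta)}dy$, we find that (15) tends to
$$
-\sum_{n\ge1}\frac{z_\ell^n}{n\sqrt{2\pi n}}\int_0^\infty e^{y\zeta-y^2/(2n)}\,dy=\mathsf h(\zeta,z_\ell).
$$
The last equality is the substitution $y=n(\zeta-\eta)$. The case $\operatorname{Re}\zeta>0$ follows by replacing $\xi'$ with $-\xi'$ in the limiting integral. Thus, in the region $|\operatorname{Re}\xi|\ge\varepsilon$,
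$$
c\le|H_\ell(w)|\le C,\qquad H_\ell(w)\to e^{\mathsf h(\zeta,z_\ell)}\ \text{ if }\xi\to\zeta. \tag{16}
$$

**The factor $R_{\ell,\ell'}$.** Take $b=\varepsilon$, and let $\varphi=\log H_{\ell'}$ be given by (15). Then
$$
\log R_{\ell,\ell'}=\int_{\Gamma_\varepsilon}\int_{\Gamma_0}\frac{\Lambda_\ell(w)\Lambda_{\ell'}(w')}{(w-w')^2}\,\frac{dw'}{2\pi\mathrm i}\frac{dw}{2\pi\mathrm i}.
$$
Using $(\xi-\xi')^{-2}=\int_0^\infty ye^{-y(\xi-\xi')}dy$, we obtain
$$
\log R_{\ell,\ell'}\to\sum_{n,n'\ge1}\frac{z_\ell^nz_{\ell'}^{n'}}{2\pi(nn')^{3/2}}\int_0^\infty y\,e^{-y^2/(2n)-y^2/(2n')}\,dy=2B(z_\ell,z_{\ell'}). \tag{17}
$$

**The factor $E_\ell$.** By Vieta's formula, $\kappa(z_\ell)=\prod_{v\in S_\ell^+}v\,\prod_{v\in S_\ell^-}(-v)$. So (14) gives
$$
E_\ell=\prod_{v\in S_\ell^-}(-v)^k\prod_{v\in S_\ell^+}e^{tv}(v+1)^{k-a}=\exp\int_{\Gamma_0}\frac{G_\ell'}{G_\ell}\,\Lambda_\ell\,\frac{dw}{2\pi\mathrm i}.
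$$
Insert (10) and (11). The term containing $\gamma$ integrates to zero, because $L\lambda'\Lambda_\ell$ is the derivative of $\mathrm{Li}_2(z_\ell/P)$. On $\Gamma_0$, the factor $-\sigma^2/(w(w+1))$ has modulus at most $1$ and tends to $1$. Hence
$$
\log E_\ell=\int_{\mathrm i\mathbb R}\frac{-\sigma^2(x-\tau\xi^2)}{w(w+1)}\,\Lambda_\ell\,\frac{d\xi}{2\pi\mathrm i}
\to-\sum_{n\ge1}\frac{z_\ell^n\,(\Delta x_\ell+\Delta\tau_\ell/n)}{n\sqrt{2\pi n}}=\Delta x_\ell A_1(z_\ell)+\Delta\tau_\ell A_2(z_\ell). \tag{18}
$$

### 4.3 A bound on the kernel

**Lemma 5.** *For all $w,w'\in S$ we have $|K(w,w')|\le Ce^{-c|\xi|}$, where $\xi$ is the coordinate of $w$.*

*Proof.* Let $w\in S_\ell^\pm$. Since $|P(w)|<1$, either $|w|<\rho$ or $|w+1|<1-\rho$, so $w$ is bounded. Since $|P(w)|\ge r_m$, it follows that
$$
c\le|w|\le C,\qquad c\le|w+1|\le C. \tag{19}
$$
By (6) and (16), it suffices to bound $J(w)/(w'-w)$ and $f_\ell(w)$.

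*The first factor.* Consider the disc of radius $\delta/(L|u|)$ about $w$. Since $L|u|^2\ge\varepsilon^2\sigma^2$, this radius is at most $C\delta|u|$. For small fixed $\delta$, (11) and (19) give $|P'/P|\le CL|u|$ on the disc, so $\log|P|$ varies there by at most $C\delta$.

Choose $\delta$ so that $C\delta$ is smaller than all gaps between the numbers $0,\log r_1,\dots,\log r_m$. The disc then meets neither $\Gamma_0$ nor any other level. If $K(w,w')\ne0$, then $w'$ lies across $\Gamma_0$ or on another level. Hence $|w'-w|\ge\delta/(L|u|)$, and $|J(w)/(w'-w)|\le C$.

*The second factor.* Put $\mu=\operatorname{Re}\lambda=(\log r_\ell)/L<0$ and $\nu=\operatorname{Re}s$. Then
$$
|w|=\rho\,e^{\mu-(1-\rho)\nu},\qquad|w+1|=(1-\rho)\,e^{\mu+\rho\nu}.
$$
On the left $|w|>\rho$, and on the right $|w+1|>1-\rho$. So $\pm\nu>0$ for $w\in S_\ell^\pm$. By (19), $\nu$ is bounded. Let
$$
\psi(y)=(1-\rho)e^{2\rho y}+\rho\,e^{-2(1-\rho)y}.
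$$
We have $\psi(0)=1$, $\psi'(0)=0$ and $\psi''\ge c$. Thus $cy^2\le\psi(y)-1\le Cy^2$ for bounded $y$.

Now substitute the expressions for $|w|$ and $|w+1|$ into the two identities
$$
|u|^2=\rho|w+1|^2+(1-\rho)|w|^2-\sigma^2,\qquad 2\operatorname{Re}w+1=|w+1|^2-|w|^2 .
$$
The first gives
$$
|u|^2=\sigma^2\big(e^{2\mu}\psi(\nu)-1\big)\le C\nu^2. \tag{20}
$$
The second gives $2\operatorname{Re}u+1-2\rho=e^{2\mu}\big(1-2\rho+2\sigma^2\int_0^\nu\psi\big)$, that is,
$$
\operatorname{Re}g=\frac{1-2\rho}2\big(e^{2\mu}-1-2\mu\big)+\sigma^2\int_0^\nu\big(e^{2\mu}\psi(y)-1\big)\,dy .
$$
Therefore $\pm\operatorname{Re}g\ge c|\nu|^3-C|\nu|/L-C/L^2$. Put $y=\sigma\sqrt L\,|\nu|$. By (10),
$$
\log|f_\ell(w)|=\mp\big(t\operatorname{Re}g+\sigma\sqrt L\,x\nu-\gamma\log r_\ell\big)\le-\tau(cy^3-Cy)-xy+C .
$$
If $\lim\tau>0$, the cubic term dominates. If $\lim\tau=0$, then (9) gives $\tau\ge0$ and $x-C\tau\ge c$. In both cases the right side is at most $C-cy$. Finally, $y\ge c|\xi|$ by (20). ∎

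### 4.4 Convergence of the determinant

By (11), we can write $-2\lambda=\chi(u)^2$, where $\chi(u)=(u/\sigma)(1+O(u))$ is holomorphic and injective on a disc $|u|<\delta'$. We can choose $\delta'$ independent of $L$ and such that $|\chi(u)|\le2|u|/\sigma$ on the disc.

Call a root *near* if it lies in this disc, and give it the label $\zeta=\sqrt L\,\chi(u)$. Then $|\zeta|\le2|\xi|$, and
$$
P(w)=e^{-\zeta^2/2}\quad\text{exactly}.
$$
So the near roots have distinct labels in $\Sigma$, and a root and its label have the same level. Conversely, each fixed $\zeta\in\Sigma_\ell^\pm$ is the label of a near root for all large $L$. This root satisfies $\xi\to\zeta$, so it eventually lies in $S_\ell^\pm$.

For fixed distinct labels $\zeta,\zeta'$, (10) and (12) give
$$
f_i(w)\to\mathsf f_i(\zeta),\qquad\frac{J(w)}{w'-w}=\frac{w(w+1)}{\sigma^2\,\xi(\xi'-\xi)}\to\frac1{\zeta(\zeta-\zeta')}.
$$
Together with (16), this shows that the entry (6) converges to the entry (2).

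With $c$ as in Lemma 5, put $\tilde K(w,w')=e^{c|\xi|/2}K(w,w')e^{-c|\xi'|/2}$. Then $\det(I-\tilde K)=\det(I-K)$, and
$$
|\tilde K(w,w')|\le Ce^{-c(|\xi|+|\xi'|)/2}.
$$
A root that is not near has $|\xi|\ge\delta'\sqrt L$. The entries involving such roots therefore have total absolute value at most $C(mL)^2e^{-c\delta'\sqrt L/2}$, which tends to $0$.

Regard the remaining entries as a matrix on $\Sigma$, extended by zero. It converges entrywise to the corresponding diagonal conjugate of $\mathsf K$, and it is dominated by $Ce^{-c(|\zeta|+|\zeta'|)/4}$. This bound is summable, with sum bounded uniformly in $\mathbf z$, because the points of level $\ell$ satisfy $\zeta^2\in-2\log z_\ell+4\pi\mathrm i\mathbb Z$. So the conjugate of $\mathsf K$ is trace class, and the convergence holds in trace norm. By (3),
$$
|\det(I-K)|\le C,\qquad\det(I-K)\to\det(I-\mathsf K). \tag{21}
$$

### 4.5 Conclusion

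By §4.2 and (21), the integrand of (8) is uniformly bounded on the circles. By (17), (18) and (21),
$$
\det(I-K)\prod_{\ell=1}^m\frac{z_\ell}{z_\ell-z_{\ell+1}}\,E_\ell\,\frac{R_{\ell,\ell}}{R_{\ell,\ell-1}}\ \longrightarrow\ \mathsf C(\mathbf z)\det(I-\mathsf K).
$$
Bounded convergence gives $p_L(\theta_L)\to\mathbb F(\theta)$. This proves the theorem. ∎
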